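\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Chbar}{\overline{\mathit{Ch}}}
\newcommand{\BP}{\mathit{BP}}

\begin{document}

\title{An Induction Theorem for the Cohomology of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mod-$p$ cohomology of every finite group is shown to be generated by
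transfers of products of one-dimensional classes and first Chern classes,
provided that one transfers along closed manifolds as well as along finite
sets. In fact it is a quotient of the cohomology of a single elementary
abelian group. The dimension of the manifolds cannot be bounded, even for
integral classes modulo nilradical. In particular the integral
$\Chbar$-conjecture is false at every prime.
\end{abstract}

\maketitle

\section*{Introduction}
By Brauer's induction theorem, the characters of a finite group~$G$ are
generated by characters induced from one-dimensional ones. It is natural to
look for a similar statement in cohomology, with Chern classes in place of
characters and corestriction in place of induction. These two constructions
generate a subring $\Chbar(G)$ which has the same prime ideal spectrum as the
cohomology ring~\cite{GL}. The $\Chbar$-conjecture asserted that it is the
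whole ring modulo nilradical.

Green and Minh~\cite{GM} studied this subring for extraspecial groups. They
refuted the mod-$3$ conjecture by means of a Massey product for the group of
order~$27$ and exponent~$3$, and left the integral conjecture open. The problem
behind their work is to find a list of constructions of this kind that yields
generators for the cohomology of every group, at least modulo nilradical.

In this paper we give such a list for mod-$p$ cohomology, with no need to
discard nilpotent elements. Corestriction from a subgroup~$H$ is integration
over the $G$-set~$G/H$, and we allow integration over any closed oriented
$G$-manifold. Theorem~\ref{thm:span} shows that every class is a sum of such
integrals of products of one-dimensional classes and first Chern classes.
By Theorem~\ref{thm:one}, a single manifold serves for all classes at once.
It can be taken to be aspherical, and so the result may be stated purely in
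terms of groups (Corollary~\ref{cor:groups}).

\smallskip
\emph{For every finite group~$G$ and every prime~$p$, there are an extension
$1\to\pi\to\Gamma\to G\to 1$, with $\pi$ the fundamental group of a closed
aspherical $m$-manifold, and a homomorphism from $\Gamma$ to an elementary
abelian $p$-group~$V$, such that the composite}
\[
\HH^{*+m}(V,\f)\longrightarrow \HH^{*+m}(\Gamma,\f)\longrightarrow
\HH^*(G,\f)
\]
\emph{of pullback and integration over the fibre is surjective.}
\smallskip

This may be compared with Quillen's theorem~\cite{Quillen}. Restriction to
elementary abelian groups detects cohomology only up to nilpotent elements,
whereas induction from them generates all of it.

The last two sections show that the manifolds are needed.
Theorem~\ref{thm:extraspecial} exhibits an integral class for the extraspecial
group~$p^{1+4}_+$ which is an integral over $\proj^{p-1}\times\proj^{p-1}$, and
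which lies outside~$\Chbar$ even modulo nilradical. This answers the open
question of~\cite{GM}, using one of the groups studied there.
Theorem~\ref{thm:unbounded} shows that, at every prime, no bound on the
dimension of the manifolds will do, even for integral classes of degree four.

Several negative results were known before. Chern classes alone do not
suffice~\cite{LY}, and transfers of Chern classes do not suffice in Morava
$K$-theory~\cite{Kriz} or in the Chow ring~\cite{Guillot}. On the positive side,
the cohomology of a $p$-group is generated by matric Massey products of
one-dimensional classes~\cite{GuM}; these have unbounded length, and in effect
encode the minimal resolution. The completion theorem of Greenlees and
May~\cite{GrM} relates the cobordism of~$BG$ to equivariant bordism, but through
a derived completion, and it does not by itself provide generators. Induction
along manifolds goes back to Segal's form of Brauer's theorem for compact Lie
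groups~\cite{Segal}.

Our proof uses Quillen's passage from $G$ to an elementary abelian group acting
on a manifold~\cite{Quillen}, and removes one fixed set at a time, as
Duflot~\cite{Duflot} did. To close up a cycle near a fixed set, we adapt the
argument of Conner and Floyd~\cite{CF} that an elementary abelian $2$-group can
act without fixed points only on a boundary. For odd~$p$ that statement is
false, but it becomes true after multiplying by a torus which carries
one-dimensional classes.

\section{Transfer along a manifold}
Throughout, $p$ is a prime and $G$ is a finite group. Cohomology has
coefficients in~$\f$ unless others are displayed, and $C_p$ is the group of
complex $p^{\text{th}}$ roots of unity. Manifolds and actions are smooth; for
equivariant collars, tubular neighbourhoods and smooth approximation we refer
to~\cite[Ch.~VI]{Bredon}. An \emph{oriented} $G$-manifold is one with a
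$G$-invariant orientation. For $p=2$, all mention of orientations is to be
ignored. We write $\HH^*_G(M)$ for $\HH^*(EG\times_G M)$.

A proper equivariant map $f\colon M\to Y$ of oriented $G$-manifolds without
boundary has a Gysin map $f_!\colon \HH^*_G(M)\to\HH^*_G(Y)$, of degree
$\dim Y-\dim M$. It is functorial, homotopy invariant and $\HH^*_G(Y)$-linear.
It commutes with restriction to subgroups and to invariant open subsets of~$Y$.
If $f$ is the inclusion of a closed submanifold, then the image of~$f_!$ is the
kernel of restriction to $Y\setminus M$.

When $M$ is closed of dimension~$m$ and $Y$ is a point, we write
\[
\int_M\colon \HH^{*+m}_G(M)\longrightarrow\HH^*(G)
\]
and call this the \emph{transfer along~$M$}. For $M=G/H$ it is $\Cor_H^G$.
For connected~$M$ it is, up to sign, the edge homomorphism to
$\HH^*(G,\HH^m(M))$. It vanishes on classes which extend over a compact
oriented $G$-manifold with boundary~$M$.

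\begin{definition}
Let $V$ be an elementary abelian $p$-group. A $G$-equivariant principal
$V$-bundle $\xi$ on~$M$ amounts to a map $EG\times_GM\to BV$, and so induces
$\xi^*\colon\HH^*(V)\to\HH^*_G(M)$. A class is \emph{linear} if it has the form
$\xi^*w$ for some $V$, $\xi$ and~$w$.
\end{definition}

The linear classes form the subring generated by $\HH^1_G(M)$ and its
Bocksteins. These Bocksteins are first Chern classes of equivariant line
bundles.

Let $T$ be the circle, with trivial $G$-action, and let $\lambda$ be the
$C_p$-bundle $t\mapsto t^p$ over~$T$. Its $k$-fold product is a
$C_p^k$-bundle~$\lambda_k$ over~$T^k$. Let $\tau_k\in\HH^k(C_p^k)$ be the
product of the standard one-dimensional classes. Then $\lambda_k^*\tau_k$ is
$\pm1$ on the fundamental class of~$T^k$, and so
\begin{equation}
\label{eqn:torus}
(f\circ\pr_M)_!\,(u\times\lambda_k^*\tau_k)=\pm f_!u
\quad\text{for $u\in\HH^*_G(M)$.}
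\end{equation}

\begin{definition}
\label{def:Chm}
Let $\Chbar_m(G)$ be the subring of $\HH^*(G)$ generated by the classes
$\int_Mu$, where $M$ is a closed oriented $G$-manifold of dimension at most~$m$,
and $u$ is a product of one-dimensional classes and Chern classes of
equivariant vector bundles on~$M$. For $p=2$, Stiefel--Whitney classes are
allowed as well.
\end{definition}

In~\cite{GM}, the ring $\Chbar(G)$ is defined recursively, for integral or
mod-$p$ coefficients: it is generated by the Chern classes of~$G$ and the
corestrictions of $\Chbar(H)$ for proper subgroups~$H$. Its image in $\HH^*(G)$
lies in $\Chbar_0(G)$, because the span of the transfers along finite $G$-sets
is closed under products and corestriction.

Finally, let $V$ be elementary abelian, so that $\HH^*(V)/\sqrt0$ is the
symmetric algebra $S(V^*)$. Let $M$ be a closed oriented $V$-manifold. For
odd~$p$, choose one character from each pair $\pm\ell$ of nontrivial characters
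of~$V$. This gives a complex structure to the normal bundle~$\nu_F$ of each
component $F$ of~$M^V$, and so orients~$F$. We have
$\HH^*_V(F)=\HH^*(V)\otimes\HH^*(F)$, and the localization
formula~\cite[\S5.3]{AP} states that
\begin{equation}
\label{eqn:loc}
\int_Mu=\sum_F\int_F\frac{u|_F}{e(\nu_F)}
\end{equation}
in the field of fractions of $S(V^*)$. Here $e$ denotes the equivariant Euler
class.

\section{The trivial group}
Thom~\cite{Thom} proved that every mod-$2$ homology class is represented by a
manifold. For odd~$p$ this fails, but one-dimensional classes make up the
difference.

\begin{prop}
\label{prop:trivial}
Let $Y$ be a closed oriented manifold. Every homogeneous class in $\HH^*(Y)$
has the form $f_!u$, where $f\colon M\to Y$ is a map from a closed oriented
manifold and $u$ is linear.
\end{prop}

\begin{proof}
For $p=2$ this is Thom's theorem, with $u=1$. Let $p$ be odd, and let
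$z\in\HH_d(Y)$ be Poincar\'e dual to the given class. Choose $n$ with
$d+n+1<2p^{n+1}-2$.

We use the spectra $\BP\langle i\rangle$, where
$\BP\langle-1\rangle=\HH\f$. The cofibrations given by multiplication by~$v_i$
have connecting maps
$\BP\langle i-1\rangle\to\Sigma^{2p^i-1}\BP\langle i\rangle$. The composite of
these for $0\le i\le n$, followed by the Thom map
$\BP\langle n\rangle\to\HH\f$, is a unit multiple of the product
$Q_0\cdots Q_n$ of Milnor operations: see~\cite{Wilson,Tamanoi}. Moreover
$\BP\to\BP\langle n\rangle$ is $(2p^{n+1}-2)$-connected, and the image of $\BP$
in mod-$p$ homology is that of complex bordism. So, on any space, a homology
class of degree $d+n+1$ in the image of $Q_0\cdots Q_n$ is represented by a
closed oriented manifold.

Let $V=C_p^{n+1}$, so that
$\HH^*(V)=\Lambda(x_0,\ldots,x_n)\otimes\f[y_0,\ldots,y_n]$ and
$Q_ix_j=y_j^{p^i}$. Let $\epsilon\in\HH_*(V)$ be dual to
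$y_0y_1^p\cdots y_n^{p^n}$ with respect to the monomial basis. The class
$z'=Q_0\cdots Q_n(z\times\epsilon)$ has degree $d+n+1$, and so is represented by
a map $(f,\xi)\colon M\to Y\times BV$.

The $Q_i$ are derivations, and
$Q_0\cdots Q_n(x_0\cdots x_n)=\pm\det(y_j^{p^i})$. Hence for $b\in\HH^d(Y)$ we
have
\[
\langle b\times x_0\cdots x_n,\,z'\rangle
=\pm\langle Q_0\cdots Q_n(b\times x_0\cdots x_n),\,z\times\epsilon\rangle
=\pm\langle b,z\rangle ,
\]
with signs independent of~$b$. That is, $f_*$ sends
$\xi^*(x_0\cdots x_n)\cap[M]$ to~$\pm z$.
\end{proof}

\section{Actions without fixed points}
In this section and the next, $S$ is an elementary abelian $p$-group. A free
orbit of~$C_p$ is not an oriented boundary, but its product with a circle is,
and the bundle~$\lambda$ extends.

\begin{lemma}
\label{lemma:Fermat}
Let $C$ be cyclic of order~$p$. There is a compact oriented $C$-surface~$\Sigma$
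with boundary $C\times T$, over which $C\times\lambda$ extends as a
$C$-equivariant principal $C_p$-bundle.
\end{lemma}

\begin{proof}
Let $C$ act on $\proj^1=\C\cup\{\infty\}$ by rotations. The set
$|z^p-1|<\frac12$ consists of $p$ disjoint discs, which $C$ permutes freely. Let
$\Sigma$ be its complement. The projective Fermat curve $t^p=z^p-1$ has
commuting actions of $C$ on~$z$ and of $C_p$ on~$t$. Its projection to the
$z$-line is the quotient by~$C_p$, and is ramified only where $z^p=1$. So it
restricts to an equivariant principal bundle over~$\Sigma$. On each boundary
circle $z^p-1$ is a coordinate, and in this coordinate the bundle is~$\lambda$.
\end{proof}

\begin{prop}
\label{prop:bound}
Let $A\le S$ have rank~$k$, and let $L$ be a closed oriented $S$-manifold with
$L^A=\emptyset$. Let $g\colon L\to Z$ be an $S$-map to a space on which $A$ acts
trivially. Let $\xi$ be an $S$-equivariant principal $K$-bundle on~$L$, where
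$K$ is a compact Lie group. Then $L\times T^k$ is the boundary of a compact
oriented $S$-manifold, over which $g$, $\xi$ and~$\lambda_k$ extend
equivariantly.
\end{prop}

\begin{proof}
We use induction on~$k$. If $k=0$ then $L$ is empty. Otherwise write
$S=C\times S'$, where $C\le A$ has order~$p$. Then $A=C\times A'$, with
$A'=A\cap S'$.

First we show that if $C$ acts freely on~$L$, then $L\times T$ bounds, with
$g$, $\xi$ and~$\lambda$ extending. Put $B=(L\times\Sigma)/C$, and let $S$ act
on~$B$ through~$L$. This is a compact oriented $S$-manifold with boundary
$(L\times C\times T)/C=L\times T$. The map $[l,z]\mapsto g(l)$ is well defined,
since $C$ acts trivially on~$Z$. The pullbacks of $\xi$ and of the bundle of
Lemma~\ref{lemma:Fermat} to $L\times\Sigma$ descend to~$B$, since $C$ acts
freely there.

In general, let $F=L^C$, with normal bundle~$\nu$. Then $F^{A'}=\emptyset$.
Let $\mathcal P$ be the fibre product over~$F$ of $\xi$ and the orthonormal frame
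bundle of~$\nu$. Decompose $F$ into $S$-invariant open and closed pieces, on
each of which $\nu$ has constant rank~$r$ and $C$ acts on the fibres
of~$\mathcal P$ by conjugates of a fixed homomorphism
$\phi\colon C\to K\times O(r)$. We treat these pieces separately.

The points of~$\mathcal P$ at which $C$ acts by $\phi$ itself form an
$S'$-equivariant principal bundle~$\mathcal P_\phi$, whose structure group is
the centralizer of~$\phi$. For odd~$p$, the centralizer of $C$ in~$O(r)$ is a
product of unitary groups. This orients~$\nu$, and hence~$F$.

Apply the inductive hypothesis to $A'\le S'$, the manifold~$F$, the map $g|_F$
and the bundle~$\mathcal P_\phi$. We obtain an $S'$-manifold $B_F$ with boundary
$F\times T^{k-1}$. Let $C$ act trivially on~$B_F$ and on the extension
of~$\lambda_{k-1}$, and by $\phi$ on the extension of~$\mathcal P_\phi$. Then
$g$, $\xi$, $\lambda_{k-1}$ and~$\nu$ all extend $S$-equivariantly over~$B_F$.
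The extension $\nu'$ of~$\nu$ is oriented, and $C$ acts freely on its sphere
bundle.

Identify the disc bundle $D(\nu)$ with a tubular neighbourhood of~$F$. On it,
$\xi$ is pulled back from~$F$, and after an equivariant homotopy of~$g$ the same
is true of~$g$. Attach $D(\nu')$ to $L\times T^{k-1}\times[0,1]$ along
$D(\nu)\times T^{k-1}\times\{1\}$, and smooth the corners. The result is an
oriented $S$-bordism over which $g$, $\xi$ and $\lambda_{k-1}$ extend. One end
is $L\times T^{k-1}$. The other end~$L'$ is the union of
$(L\setminus\operatorname{int}D(\nu))\times T^{k-1}$ and the sphere bundle
of~$\nu'$, so $C$ acts freely on it.

By the free case, applied to the fibre product of $\xi$ and~$\lambda_{k-1}$, the
manifold $L'\times T$ bounds with all the data extending. Gluing this to the
product of the bordism with~$T$ completes the proof.
\end{proof}

\section{Elementary abelian groups}
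For a closed oriented $G$-manifold~$Y$, let $R_G(Y)$ be the subspace of
$\HH^*_G(Y)$ spanned by the classes $f_!u$, where $f\colon M\to Y$ is an
equivariant map from a closed oriented $G$-manifold and $u$ is linear. Gysin
maps preserve these subspaces.

\begin{lemma}
\label{lemma:onetype}
Let $Z$ be a closed oriented $S$-manifold in which all points have the same
stabilizer~$A$. Then $R_S(Z)=\HH^*_S(Z)$.
\end{lemma}

\begin{proof}
Write $S=A\times S'$. Then $S'$ acts freely, and
$\HH^*_S(Z)=\HH^*(A)\otimes\HH^*(Z/S')$. Consider a class $a\otimes b$. By
Proposition~\ref{prop:trivial} we have $b=f_!u$, for some $f\colon M\to Z/S'$
and some linear~$u$. Pulling back the covering $Z\to Z/S'$ gives an $S$-map
$\tilde f\colon\tilde M\to Z$. The class $a\otimes u$ in
$\HH^*_S(\tilde M)=\HH^*(A)\otimes\HH^*(M)$ is linear, and $\tilde f_!$ sends it
to $\pm a\otimes b$.
\end{proof}

\begin{prop}
\label{prop:elab}
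For every closed oriented $S$-manifold~$Y$, we have $R_S(Y)=\HH^*_S(Y)$.
\end{prop}

\begin{proof}
We use induction on the number of subgroups of~$S$ which occur as stabilizers,
starting with the empty manifold. Let $A$ be a maximal stabilizer, of rank~$k$,
and let $Z=Y^A$. This is an $S$-invariant closed oriented submanifold, possibly
with components of different dimensions. All its points have stabilizer~$A$.

Identify an invariant tubular neighbourhood of~$Z$ with its normal bundle. Let
$D_t$ be the open disc bundle of radius~$t$, and let $Y_t=Y\setminus D_t$. The
double $\hat Y$ of~$Y_1$ is a closed oriented $S$-manifold with fewer
stabilizers than~$Y$, since $A$ no longer occurs. We regard $Y_1$ as the first
half of~$\hat Y$, so that $O=Y\setminus\overline{D_2}$ is an open subset of both
$Y$ and~$\hat Y$.

We claim that every class in $R_S(\hat Y)$ has the same restriction to~$O$ as
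some class in $R_S(Y)$. It is enough to consider a class $f_!\xi^*w$, where
$f\colon M\to\hat Y$ is smooth. By Sard's theorem, there is a $t\in(1,2)$ such
that $f$ is transverse to~$\partial Y_t$. Then $M_0=f^{-1}(Y_t)$ is a compact
oriented $S$-manifold with boundary $L=f^{-1}(\partial Y_t)$. As $A$ has no
fixed points in~$\partial Y_t$, it has none in~$L$.

Let $g\colon L\to Z$ be $f$ followed by the bundle projection, and let $B$ be
the manifold with boundary $L\times T^k$ given by
Proposition~\ref{prop:bound}. Reversing the orientation of~$B$, form the closed
oriented $S$-manifold
\[
M'=(M_0\times T^k)\;\cup\;(L\times T^k\times[0,1])\;\cup\;B .
\]
Define $f'\colon M'\to Y$ to be $f$ on the first piece, the radial homotopy from
$f$ to~$g$ on the second, and the extension of~$g$ on the third. The bundle
$\xi\times\lambda_k$ extends to a bundle $\xi'$ on~$M'$.

The second and third pieces map into $\overline{D_2}$. So over~$O$, the triple
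$(M',f',\xi')$ coincides with
$(M\times T^k,\,f\circ\pr_M,\,\xi\times\lambda_k)$. By Eqn.~(\ref{eqn:torus}),
the classes $f'_!\xi'^*(w\otimes\tau_k)$ and $\pm f_!\xi^*w$ have the same
restriction to~$O$. This proves the claim.

Now let $x\in\HH^*_S(Y)$. Its pullback along the fold map
$\hat Y\to Y_1\subseteq Y$ lies in $R_S(\hat Y)$ by induction, and agrees
with~$x$ on~$O$. By the claim, there is an $x'\in R_S(Y)$ such that $x-x'$
vanishes on~$O$. The inclusion of $O$ in $Y\setminus Z$ is an equivariant
homotopy equivalence, so $x-x'$ lies in the image of the Gysin map from
$\HH^*_S(Z)$. This image lies in $R_S(Y)$ by Lemma~\ref{lemma:onetype}.
\end{proof}

\section{Transfer along manifolds is sufficient}
Choose a faithful representation $\rho\colon G\to U(n)$ which has a trivial
summand. Let $S=C_p^n$ be the group of diagonal matrices of order dividing~$p$,
and let $F=U(n)/S$. This is a closed connected oriented $G$-manifold, and
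$U(n)\to F$ is an equivariant principal $S$-bundle~$\eta$. We need three
properties of~$F$.
\begin{enumerate}
\item There is a linear class $\theta\in\HH^*_G(F)$ with $\int_F\theta=1$.
Indeed, $\HH^*(S)$ is free over $\HH^*(BU(n))$, and so $\HH^*(S)\to\HH^*(F)$ is
surjective~\cite[\S6]{Quillen}. Lift the top class and apply~$\eta^*$.
\item The pullbacks to~$F$ of the Chern classes of~$\rho$ lie in the image
of~$\eta^*$. For on~$F$, the bundle $\rho$ is the sum of the line bundles
associated to~$\eta$.
\item The free orbits are dense in~$F$. For an element acting trivially is a
scalar matrix, and so is the identity.
\end{enumerate}

\begin{theorem}
\label{thm:span}
For every finite group~$G$ and every closed oriented $G$-manifold~$Y$, we have
$R_G(Y)=\HH^*_G(Y)$. In particular, every class in $\HH^*(G)$ is a sum of
transfers of linear classes along closed oriented $G$-manifolds.
\end{theorem}

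\begin{proof}
Each $x\in\HH^*_G(Y)$ is, up to sign, the Gysin image of
$\theta\times x\in\HH^*_G(F\times Y)$. So it suffices to prove the theorem for
$F\times Y$.

Let $X=U(n)\times Y$, with $G$ acting diagonally on the left and $S$ acting on
the right of~$U(n)$. The two actions commute and each is free, so
\[
\HH^*_G(F\times Y)\cong\HH^*_{G\times S}(X)\cong\HH^*_S(G\backslash X).
\]
By Proposition~\ref{prop:elab}, the last group is spanned by classes $f_!u$,
with $f\colon M\to G\backslash X$ an $S$-map and $u$ linear.

Let $N\to M$ be the pullback of the covering $X\to G\backslash X$. Then
$G\times S$ acts on~$N$, and $S$ acts freely because it does so on~$X$. We
obtain a closed oriented $G$-manifold $N/S$, with a $G$-map to $F\times Y$. The
Borel constructions of $M$, $N$ and $N/S$ are homotopy equivalent, compatibly
with the Gysin maps. So $u$ corresponds to a linear class on~$N/S$, and $f_!u$
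corresponds to its Gysin image.
\end{proof}

\begin{theorem}
\label{thm:one}
For every finite group~$G$, there are a closed connected oriented
$G$-manifold~$M$, an elementary abelian $p$-group~$V$ and an equivariant
principal $V$-bundle $\xi$ on~$M$, such that
\[
\int_M\circ\;\xi^*\colon\HH^{*+m}(V)\longrightarrow\HH^*(G)
\]
is surjective, where $m=\dim M$. In particular, $\Chbar_m(G)=\HH^*(G)$.
\end{theorem}

\begin{proof}
By Venkov's theorem, $\HH^*(G)$ is finitely generated as a module over the ring
generated by the Chern classes of~$\rho$. By Theorem~\ref{thm:span}, we may
choose module generators of the form $x_j=\int_{M_j}\xi_j^*w_j$ for
$1\le j\le s$, where $w_j\in\HH^*(V_j)$.

Replace $M_j$ by $M_j\times F\times T^{k_j}$ with $k_j\ge1$, and multiply
$\xi_j^*w_j$ by $\theta$ and by $\lambda_{k_j}^*\tau_{k_j}$. This changes $x_j$
only by a sign. Choosing the $k_j$ suitably, we arrange that all the $M_j$ have
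the same dimension $m\ge2$. Now each $w_j$ has positive degree, the Chern
classes of~$\rho$ lie in the image of each~$\xi_j^*$, and free orbits are dense
in each~$M_j$.

Let $M$ be the disjoint union of the~$M_j$, and $V$ the product of the~$V_j$.
Let $\xi$ be the $V$-bundle which on~$M_j$ is the product of $\xi_j$ and the
trivial bundles for the other factors. A class of positive degree inflated
from~$V_j$ then vanishes on~$M_i$ for $i\ne j$. So the image of
$\int_M\circ\,\xi^*$ contains $cx_j$, for every $j$ and every polynomial $c$ in
the Chern classes of~$\rho$. These elements span $\HH^*(G)$.

It remains to make $M$ connected. Given points in two distinct free orbits,
remove small discs around both orbits, and join the boundary spheres in pairs
by tubes, equivariantly and respecting orientations. The bundle $\xi$ extends
over the trace of this surgery, since it is equivariantly trivial near a free
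orbit. So the homomorphism $\int_M\circ\,\xi^*$ is unchanged. Every component
contains points of free orbits, and so finitely many such surgeries make $M$
connected.
\end{proof}

\begin{coroll}
\label{cor:groups}
For every finite group~$G$, there are an extension
$1\to\pi\to\Gamma\to G\to1$ and a homomorphism $\varphi\colon\Gamma\to V$, with
the following properties. The group $V$ is an elementary abelian $p$-group;
$\pi$ is the fundamental group of a closed aspherical PL manifold of some
dimension~$m$; the $G$-module $\HH^m(\pi)$ is~$\f$; and the composite
\[
\HH^{*+m}(V)\stackrel{\varphi^*}{\longrightarrow}\HH^{*+m}(\Gamma)
\longrightarrow\HH^*(G,\HH^m(\pi))=\HH^*(G)
\]
is surjective. The second map is the edge homomorphism of the
Lyndon--Hochschild--Serre spectral sequence.
\end{coroll}

\begin{proof}
Take $M$ as in Theorem~\ref{thm:one}, and triangulate it
equivariantly~\cite{Illman}. Gromov's hyperbolization, in the form given by
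Davis and Januszkiewicz~\cite[\S\S1,\,4]{DJ}, assigns to a closed connected
triangulated manifold~$M$ a closed connected aspherical PL manifold~$M'$, and a
map $h\colon M'\to M$ which is an isomorphism on top-dimensional mod-$p$
cohomology. Both are natural for simplicial automorphisms. So $G$ acts on~$M'$,
and $h$ is equivariant.

The edge homomorphism is natural, so the theorem holds for $M'$ and~$h^*\xi$ as
well. The space $EG\times_GM'$ is aspherical. Take $\Gamma$ to be its
fundamental group, $\pi$ to be that of~$M'$, and $\varphi$ to be the monodromy
of~$h^*\xi$.
\end{proof}

\begin{remark}
For odd~$p$, the transfer along~$M$ is defined integrally, and commutes with the
integral Bockstein up to sign. So in positive degrees the image of
$\HH^{*+m}(V,\z)$ in $\HH^*(G,\z)$ consists of exactly the classes killed
by~$p$. We do not know whether every integral class is a sum of transfers of
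classes pulled back from finite abelian groups.
\end{remark}

\section{A new class for an extraspecial group}
Let $p$ be odd, and let $P$ be the extraspecial group of order~$p^5$ and
exponent~$p$, with centre~$Z$. Write it as a central product of two extraspecial
groups of order~$p^3$. This splits the symplectic space $E=P/Z$ as
$E'\oplus E''$. Let $\rho'$ and~$\rho''$ be irreducible $p$-dimensional
representations of the two factors, with the same central character~$\gamma$.
Then $\rho=\rho'\otimes\rho''$ is a representation of~$P$.

The group $P$ acts on $M=\proj(\rho')\times\proj(\rho'')$, and the tensor
product $\mathcal L$ of the two tautological line bundles is an equivariant
subbundle of~$\rho$. Define
\begin{equation}
\sigma=\int_Mc_{p^2-1}(\rho/\mathcal L)\;\in\;\HH^{2(p-1)^2}(P,\z).
\end{equation}
This is the class of the cone over the Segre variety in~$\rho$. Karpenko used
Segre embeddings in a similar way to construct cycles on Severi--Brauer
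varieties~\cite{Karpenko}.

A maximal elementary abelian subgroup $N\le P$ corresponds to a totally
isotropic plane $I=N/Z$. Either $I=(I\cap E')\oplus(I\cap E'')$, and we call $I$
\emph{split}; or $I\cap E'=I\cap E''=0$. We have $S(N^*)=S(I^*)[\bar\gamma]$,
where $\bar\gamma$ extends~$\gamma$. The group $P/N$ acts by the translations
$\bar\gamma\mapsto\bar\gamma+\ell$, for $\ell\in I^*$.

\begin{lemma}
\label{lemma:sigma}
The image of $\sigma$ in $S(N^*)$ is nonzero if and only if $I$ is split.
\end{lemma}

\begin{proof}
We use Eqn.~(\ref{eqn:loc}). If $I$ is not split then it projects onto~$E'$, and
so $N$ has no fixed point in $\proj(\rho')$. Hence the image is zero.

If $I$ is split, let $a,b$ be a basis of~$I^*$ adapted to the splitting. The
fixed points of~$N$ in~$M$ are the $p^2$ eigenlines of~$\rho$, with characters
$\bar\gamma+\ell$ for $\ell\in I^*$. At each of them the tangent weights are the
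nonzero multiples of $a$ and of~$b$, whose product is $(ab)^{p-1}$. So the image
of~$\sigma$ is
\[
\frac1{(ab)^{p-1}}\sum_{\ell\in I^*}\;\prod_{\ell'\ne\ell}(\bar\gamma+\ell').
\]
The sum is the derivative at~$\bar\gamma$ of the additive polynomial
$\prod_\ell(X+\ell)$. It is therefore the nonzero constant
$\prod_{\ell\ne0}\ell$.
\end{proof}

\begin{lemma}
\label{lemma:lowcor}
If $H$ is a proper subgroup of~$P$, and $y\in\HH^*(H)$ has degree less than
$2(p^2-p)$, then $\Cor_H^P(y)$ has zero image in $S(N^*)$ for every~$N$.
\end{lemma}

\begin{proof}
We may assume that $H$ is maximal. If $N\not\le H$, then the Mackey formula
gives a corestriction to~$N$ from a proper subgroup, which is zero.

If $N\le H$, then $H/N$ translates $\bar\gamma$ by the multiples of some nonzero
$\ell\in I^*$. The image of~$y$ in $S(N^*)$ is invariant, and so is a polynomial
over $S(I^*)$ in $\zeta=\bar\gamma^p-\ell^{p-1}\bar\gamma$. By the assumption on
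degrees, its degree in~$\zeta$ is less than $p-1$. A generator of $P/H$ sends
$\zeta$ to $\zeta+\delta$ for some $\delta\in S(I^*)$, and
$\sum_{i\in\f}(\zeta+i\delta)^j=0$ for $j<p-1$. The result follows from the
Mackey formula.
\end{proof}

\begin{theorem}
\label{thm:extraspecial}
For every odd prime~$p$, the class $\sigma\in\HH^*(P,\z)$ does not lie in
$\Chbar(P)+\sqrt0$.
\end{theorem}

\begin{proof}
Suppose that it does. The Chern classes of the nonlinear irreducible
representations of~$P$ are nilpotent in positive degrees below $2(p^2-p)$, by
\cite[\S2]{GM}. Since $(p-1)^2<p^2-p$, Lemma~\ref{lemma:lowcor} shows that there
is a polynomial $f\in S(E^*)$ of degree $(p-1)^2$ which has the same image
as~$\sigma$ in every $S(N^*)$.

By Lemma~\ref{lemma:sigma}, $f$ vanishes on all the non-split planes. According
to~\cite[Lemma~8.3]{GM}, the ideal of such polynomials has two generators. One
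vanishes on every totally isotropic plane, and the other has degree $p^2-p$. So
$f$ vanishes on the split planes too, contradicting Lemma~\ref{lemma:sigma}.
\end{proof}

\section{Bounded dimension is not sufficient}
The dimension $m$ in Theorem~\ref{thm:one} depends on the group. We now show
that this cannot be avoided. The first step is to realize invariants as
restrictions.

\begin{lemma}
\label{lemma:realize}
Let a finite $p$-group $W$ act on an elementary abelian $p$-group~$V$, and let
$q\in\HH^d(V,\z)$ be $W$-invariant, with $d>0$. Then there is a finite $p$-group
$\tilde W$ mapping onto~$W$, such that $q$ is the restriction of a class in
$\HH^d(V\rtimes\tilde W,\z)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a finitely generated free pro-$p$ group mapping onto~$W$. Let
$\tilde W$ run through the finite quotients of~$\Phi$ lying over~$W$, and
consider the spectral sequences
\[
\HH^s(\tilde W,\HH^t(V,\z))\Longrightarrow\HH^{s+t}(V\rtimes\tilde W,\z).
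\]
No differential hits the row $t=0$, since the extensions split. For $t>0$ and
$s\ge2$ the direct limit of the $E_2$-terms is zero, because $\Phi$ has
cohomological dimension at most one~\cite[I.4.2]{Serre}. So each of the
finitely many differentials on $q\in E_2^{0,d}$ vanishes once $\tilde W$ is
large enough.
\end{proof}

\begin{theorem}
\label{thm:unbounded}
For every prime~$p$ and every $m\ge0$, there are a finite $p$-group~$G$ and a
class in $\HH^4(G,\z)$ whose reduction modulo~$p$ does not lie in
$\Chbar_m(G)+\sqrt0$.
\end{theorem}

\begin{proof}
Choose $n$ with $p^{n-1}>(2m+4)p^{m+4}$. Let $V^*$ have basis
$a_1,\ldots,a_n$, $b_1,\ldots,b_n$. Let $W$ be the additive group of alternating
$n\times n$ matrices $(w_{ij})$ over~$\f$, acting by
\[
a_i\mapsto a_i,\qquad b_i\mapsto b_i+\sum_jw_{ij}a_j .
\]
Each $\ell\in V^*$ outside the span of the~$a_i$ has an orbit of
size~$p^{n-1}$. The class $q=\sum_ic_1(a_i)c_1(b_i)$ in $\HH^4(V,\z)$ is
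invariant. By Lemma~\ref{lemma:realize}, it extends to a finite $p$-group
$G=V\rtimes\tilde W$.

The image of $q$ in $S(V^*)$ is $\sum_ia_ib_i$ for odd~$p$, and the square of
this for $p=2$. In both cases it lies outside $\f[a_1,\ldots,a_n]$. It therefore
suffices to prove that if $x=\int_Mu$ is as in Definition~\ref{def:Chm} and has
degree at most four, then its image $\bar x\in S(V^*)$ lies in
$\f[a_1,\ldots,a_n]$. Note that $u$ has degree at most $m+4$.

We compute $\bar x$ by Eqn.~(\ref{eqn:loc}). For odd~$p$, no element of~$W$
sends a nontrivial character $\ell$ to~$-\ell$, so we may choose the
representatives of the pairs $\pm\ell$ to form a $W$-stable set. On a component
$F$ of~$M^V$, an equivariant bundle $\mathcal E$ decomposes as
$\bigoplus_\ell\mathcal E_\ell\otimes\ell$. Writing $r_\ell$ and $r'_\ell$ for
the ranks of $\mathcal E_\ell$ and~$\nu_{F,\ell}$, we have
\[
c(\mathcal E|_F)=\prod_\ell\sum_ic_i(\mathcal E_\ell)(1+\ell)^{r_\ell-i},
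\qquad
e(\nu_F)=\prod_{\ell\ne0}\sum_ic_i(\nu_{F,\ell})\,\ell^{\,r'_\ell-i}.
\]
For odd~$p$, the image of a one-dimensional class in $S(V^*)\otimes\HH^*(F)$
lies in $\HH^1(F)$. For $p=2$, every factor of~$u$ is a Stiefel--Whitney class
of a real bundle, and we read the formulae with $w_i$ in place of~$c_i$.

In these formulae, replace each nonzero $\ell\in V^*$ by an independent
variable~$z_\ell$. The right hand side of Eqn.~(\ref{eqn:loc}) becomes a Laurent
polynomial $\tilde x$ in the~$z_\ell$, which specializes to~$\bar x$. An element
of~$G$ carries the data for~$F$ to the data for its translate, permuting the
labels $\ell$ through~$W$. So $\tilde x$ is $W$-invariant, and is a linear
combination of orbit sums of monomials.

In each monomial $\mu$ that occurs, the positive exponents add up to at most
$m+4$, and at most $m$ variables have negative exponents. So $\mu$ involves at
most $2m+4$ variables.

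For a rational function on~$V$, let $\deg_b$ be the total degree in the~$b_i$ of
the numerator minus that of the denominator. Then the specialization $\bar\mu$
of~$\mu$ has $\deg_b\bar\mu\le m+4$. Each $w\in W$ preserves the leading form in
the~$b_i$ of every polynomial, and so $w-1$ lowers $\deg_b$ by at least one.

If $\mu$ involves only characters in the span of the~$a_i$, then its orbit sum
specializes to a function of the~$a_i$. Otherwise it involves some $z_\ell$
whose orbit has size~$p^{n-1}$. The stabilizer $W_\mu$ permutes the variables
occurring in~$\mu$, so that
\[
[W:W_\mu]\ge\frac{p^{n-1}}{2m+4}>p^{m+4}.
\]
Since $W$ is elementary abelian, $W_\mu$ has a complement, with basis
$w_1,\ldots,w_s$ say; and $s>m+4$. The orbit sum of~$\mu$ specializes to
$\prod_{i=1}^s(w_i-1)^{p-1}\bar\mu$, for which $\deg_b$ is negative.

Hence $\deg_b\bar x\le0$. As $\bar x$ is a polynomial, it lies in
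$\f[a_1,\ldots,a_n]$.
\end{proof}

\begin{coroll}
At every prime, both the integral and the mod-$p$ versions of the
$\Chbar$-conjecture fail for some finite $p$-group. For $p=2$, they still fail
if Stiefel--Whitney classes are admitted.
\end{coroll}

\begin{proof}
Take $m=0$ in Theorem~\ref{thm:unbounded}.
\end{proof}

\begin{remark}
Green and Minh concluded from their example that a complete list of
constructions would have to contain Massey products. Theorem~\ref{thm:one} shows
that transfer along manifolds can take their place.
\end{remark}

\end{document}
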